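\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Elementary proofs of $L^1$-inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachner, Dogon and Lubotzky showed that a group of Deligne type which is stable in the Schatten $q$-norm cannot be approximated in the Schatten $p$-norm for $p\le q$. Together with a deep stability theorem, this gave the first finitely presented group that is not approximated in the trace norm.
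We reduce their theorem to a polynomial identity. We then prove the existence of such a group from scratch, with no use of stability, cohomology, arithmetic groups or property (T). The same argument yields a solvable example.
\end{abstract}

\maketitle

\section{Introduction}

For $A\in\M_d(\C)$ put $|A|=\sqrt{A^*A}$. The \emph{Schatten $p$-norm} of $A$ is $\|A\|_p=(\Tr|A|^p)^{1/p}$ if $1\le p<\infty$, and $\|A\|_\infty=\|A\|_{\op}$ is the operator norm. The trace is not normalized. Given a group $\Gamma$, a sequence of maps $\varphi_n:\Gamma\to\U(d_n)$ is a \emph{$\|\cdot\|_p$-asymptotic homomorphism} if
\[
\lim_n\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|_p=0\qquad\text{for all } g,h\in\Gamma .
\]
We say that $\Gamma$ is:
\begin{enumerate}
\item \emph{$\scG_p$-approximated}, if some such sequence has $\liminf_n\|\varphi_n(g)-1\|_p>0$ for every $g\ne1$;
\item \emph{$\scG_p$-stable}, if for each such sequence there are homomorphisms $\rho_n:\Gamma\to\U(d_n)$ with $\|\varphi_n(g)-\rho_n(g)\|_p\to0$ for every $g$.
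\end{enumerate}

Thom \cite{Thom} asked, for each $p$, whether some group fails to be $\scG_p$-approximated. Examples were found by De Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT} for $p=2$, by Lubotzky and Oppenheim \cite{LO} for $1<p<\infty$, and by Bachner, Dogon and Lubotzky \cite{BDL} for $p=1$. The last of these works rests on the following notion and theorem.

\begin{definition}
A group is \emph{of Deligne type} if it is finitely generated and has a central element $J$ of order $2$ whose image in every finite quotient is trivial.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{BDL}}]\label{thm:main}
Suppose that $1\le p\le q\le\infty$. No $\scG_q$-stable group of Deligne type is $\scG_p$-approximated. In particular, a $\scG_2$-stable (Frobenius stable) group of Deligne type is $\scG_p$-approximated for no $p\in[1,2]$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{BDL}}]\label{cor:main}
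Some finitely presented group is not $\scG_1$-approximated.
\end{corollary}

We give simpler proofs of both statements. For Theorem \ref{thm:main} we keep the idea of \cite{BDL} to combine stability in the smaller norm with Malcev's theorem. That paper also perturbs $\varphi_n(J)$ to an exact involution, by a lemma from \cite{DGLT}, and carries a lower bound from one norm to the other through an eigenvector of the perturbation. We replace all of this by the identity
\begin{equation}\label{eq:id}
2(W-1)=(W^2-1)-(W-1)^2 ,
\end{equation}
used as in the classical proof that a Banach algebra has no small subgroups.

The larger saving concerns Corollary \ref{cor:main}. To deduce it from Theorem \ref{thm:main} one needs a stable group of Deligne type. The groups of \cite{DGLT} are central extensions of $\ell$-adic lattices. Their stability comes from Garland-type vanishing of second cohomology, and their failure to be residually finite comes from Deligne's work \cite{Del}. A second route opened in 2026, when groups that are not $\scG_\infty$-approximated (not \emph{MF}) were found; see \cite{Eck}. Fournier-Facio \cite[Appendix]{SS} used these ideas to treat all $p$ at once for the Brin--Thompson groups $nV$ with $n$ large. This route depends on property (T). We need none of these inputs.

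\begin{theorem}\label{thm:direct}
Let $a,s,t,J$ be elements of a group $\Gamma$ such that
\begin{equation}\label{eq:rel}
J^2=[J,a]=[J,s]=[J,t]=1,\qquad sas^{-1}=Ja,\qquad tat^{-1}=a^2 .
\end{equation}
Then $\|\varphi_n(J)-1\|_1\to0$ for every $\|\cdot\|_1$-asymptotic homomorphism $\varphi_n$ of $\Gamma$.
\end{theorem}

Four explicit matrices show that \eqref{eq:rel} does not force $J=1$, so the group presented by \eqref{eq:rel} witnesses Corollary \ref{cor:main}. Behind Theorem \ref{thm:direct} is the fact that a unitary matrix cannot be almost conjugate, in the trace norm, both to its negative and to its square.

\begin{proposition}\label{prop:gap}
For every $d\ge1$ and all $A,S,T\in\U(d)$,
\[
\|SAS^*+A\|_1+\|TAT^*-A^2\|_1\ \ge\ 1 .
\]
\end{proposition}

The relations \eqref{eq:rel} are not new. Adding $s^2=1$ gives the group whose hyperlinear profile was estimated by Slofstra and Vidick \cite[Section 3]{SV}. By repeatedly taking square roots of eigenvalues, they bounded the operator norm error in these relations from below by a constant times $1/d$ when $J$ acts as $-1$. What we add is a bound in the trace norm which does not depend on $d$.

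The argument also applies to a well-known group of Abels \cite{Abels}, with a consequence that we have not found in the literature.

\begin{corollary}\label{cor:solv}
Some finitely presented solvable group is not $\scG_1$-approximated.
\end{corollary}

Amenable groups are MF \cite{TWW}, so this example cannot be obtained from a failure of the MF property.

\section{Preliminaries}

The three lemmas in this section are standard in substance, and we prove each of them. Theorem \ref{thm:main} uses only the first.

\subsection{Finite quotients}

\begin{lemma}[Malcev]\label{lem:malcev}
Let $\Gamma$ be finitely generated, and let $J\in\Gamma$ be trivial in every finite quotient. Then $\rho(J)=1$ for every homomorphism $\rho:\Gamma\to\GL_d(\C)$.
\end{lemma}

\begin{proof}
Suppose that $\rho(J)-1$ has an entry $x\neq0$. Choose a finitely generated subring $R\subset\C$ with $x^{-1}\in R$ and $\rho(\Gamma)\subset\GL_d(R)$, and a maximal ideal $\mathfrak m\subset R$. The field $R/\mathfrak m$ is finitely generated as a ring, hence finite. As $x\notin\mathfrak m$, the element $J$ survives in the finite group $\GL_d(R/\mathfrak m)$, a contradiction.
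\end{proof}

\subsection{Schatten norms}

The Schatten norms are invariant under multiplication by unitaries, and they satisfy
\[
\|X\|_q\le\|X\|_p\ \ (p\le q),\qquad \|XY\|_p\le\|X\|_{\op}\|Y\|_p,\qquad |\Tr X|\le\|X\|_1 .
\]
By invariance and the triangle inequality, if $\varphi_n$ is a $\|\cdot\|_p$-asymptotic homomorphism, then each fixed relation among elements of $\Gamma$ holds for their images up to an error tending to $0$ in $\|\cdot\|_p$.

Give the unit circle $\T$ its arc-length metric. For a function $f$ on $\T$ and a unitary matrix $A$, the number $\Tr f(A)$ is the sum of $f$ over the eigenvalues of $A$, counted with multiplicity. It is unchanged when $A$ is conjugated.

\begin{lemma}\label{lem:lip}
If $f:\T\to\mathbb R$ is $1$-Lipschitz and $A,B\in\U(d)$, then
\[
|\Tr f(A)-\Tr f(B)|\le\tfrac\pi2\|A-B\|_1 .
\]
\end{lemma}

\begin{proof}
The Fej\'er means of $f$ are $1$-Lipschitz and converge uniformly to $f$, so we may take $f$ to be a trigonometric polynomial. Its derivative $f'$ with respect to the angle satisfies $|f'|\le1$. Write $B=e^{iH}A$ with $H=H^*$ and $\|H\|_{\op}\le\pi$. Since $|\theta|\le\frac\pi2|e^{i\theta}-1|$ on $[-\pi,\pi]$, we have $\|H\|_1\le\frac\pi2\|A-B\|_1$.

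Put $A_r=e^{irH}A$. Cyclicity of the trace gives $\frac{d}{dr}\Tr A_r^k=ik\Tr(HA_r^k)$ for all $k\in\Z$. Hence $\frac d{dr}\Tr f(A_r)=\Tr(Hf'(A_r))$, which has modulus at most $\|H\|_1$. Integrate over $0\le r\le1$.
\end{proof}

The next lemma is the trace norm version of a statement in \cite[Section 2]{SV}.

\begin{lemma}\label{lem:comm}
Let $E,U\in\U(d)$ with $E^2=1$. Some $V\in\U(d)$ commutes with $E$ and satisfies $\|U-V\|_1\le\|UE-EU\|_1$.
\end{lemma}

\begin{proof}
The contraction $X=\frac12(U+EUE)$ commutes with $E$, and $\|U-X\|_1=\frac12\|UE-EU\|_1$. Polar decomposition on each eigenspace of $E$ gives $X=V|X|$ with $V$ unitary and commuting with $E$. Then
\[
\|V-X\|_1=\Tr(1-|X|)=\|U\|_1-\|X\|_1\le\|U-X\|_1 ,
\]
so $\|U-V\|_1\le2\|U-X\|_1$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be $\scG_q$-stable and of Deligne type, let $\varphi_n$ be any $\|\cdot\|_p$-asymptotic homomorphism, and put $W_n=\varphi_n(J)$. As $\|\cdot\|_q\le\|\cdot\|_p$, stability applies to $\varphi_n$. The resulting homomorphisms send $J$ to $1$ by Lemma \ref{lem:malcev}, so $\|W_n-1\|_{\op}\le\|W_n-1\|_q\to0$. Once $\|W_n-1\|_{\op}\le1$, the identity \eqref{eq:id} gives
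\[
2\|W_n-1\|_p\le\|W_n^2-1\|_p+\|W_n-1\|_p .
\]
Thus $\|W_n-1\|_p\le\|W_n^2-1\|_p$, and this tends to $0$ because $J^2=1$. Since $J\ne1$, the group is not $\scG_p$-approximated.
\end{proof}

\begin{remark}
As in \cite{BDL}, the element $J$ need not be central. It may also have any finite order $m\geq2$. Indeed, if $W$ is close enough to $1$ in operator norm, then $1+W+\dots+W^{m-1}$ has an inverse of operator norm at most $1$, and so $\|W-1\|_p\le\|W^m-1\|_p$.
\end{remark}

The remaining proofs are independent of Theorem \ref{thm:main}. For Proposition \ref{prop:gap} we measure how far the eigenvalues of $A$ are from being equidistributed, by the Kantorovich--Rubinstein distance. The two relations make this distance small, because of the familiar contraction of the transfer operator of $z\mapsto z^2$ on Lipschitz functions. On the other hand, $d$ unit point masses cannot be close to the uniform measure of mass $d$.

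\begin{proof}[Proof of Proposition \ref{prop:gap}]
Put $\alpha=\|SAS^*+A\|_1$ and $\beta=\|TAT^*-A^2\|_1$. Let $\cL$ be the set of $1$-Lipschitz functions $\T\to\mathbb R$ with mean zero, and let
\[
D=\sup_{f\in\cL}\Tr f(A).
\]
Every $f\in\cL$ vanishes somewhere, so $|f|\le\pi$ and $D$ is finite. We show that $\frac\pi2\le D\le\frac\pi2(\alpha+\beta)$.

For the upper bound, take $f\in\cL$ and define $g$ by $g(z^2)=f(z)+f(-z)$, that is,
\[
g(e^{i\theta})=f(e^{i\theta/2})+f(-e^{i\theta/2}).
\]
Each summand is $\frac12$-Lipschitz in $\theta$, and $g$ has mean zero, so $g\in\cL$. Apply Lemma \ref{lem:lip} first to $f$ and the pair $SAS^*,-A$, and then to $g$ and the pair $A^2,TAT^*$. This gives
\begin{align*}
2\Tr f(A)&\le\Tr f(A)+\Tr f(-A)+\tfrac\pi2\alpha\\
&=\Tr g(A^2)+\tfrac\pi2\alpha\\
&\le\Tr g(A)+\tfrac\pi2(\alpha+\beta)\ \le\ D+\tfrac\pi2(\alpha+\beta).
\end{align*}
Taking the supremum over $f$, we get $D\le\frac\pi2(\alpha+\beta)$.

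For the lower bound, let $h(z)$ be the distance from $z\in\T$ to the spectrum of $A$, and let $c$ be the mean of $h$. The spectrum cuts $\T$ into $k\le d$ arcs, with lengths $\ell_1,\dots,\ell_k$ adding up to $2\pi$. By Cauchy--Schwarz,
\[
c=\frac1{2\pi}\sum_{j=1}^k\frac{\ell_j^2}{4}\ge\frac{\pi}{2k}\ge\frac\pi{2d}.
\]
The function $c-h$ lies in $\cL$ and equals $c$ at every eigenvalue of $A$. Hence $D\ge dc\ge\frac\pi2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Put $W_n=\varphi_n(J)$, and form a unitary $E_n$ with $E_n^2=1$ by moving each eigenvalue $\lambda$ of $W_n$ to a nearest point of $\{1,-1\}$. The other point is at distance at least $1$ from $\lambda$, so $\lambda$ moves by at most $|\lambda-1||\lambda+1|$. Therefore
\[
\|W_n-E_n\|_1\le\|W_n^2-1\|_1\to0 ,
\]
and it is enough to show that $E_n=1$ for large $n$.

The commutators of $E_n$ with $\varphi_n(a),\varphi_n(s),\varphi_n(t)$ tend to $0$ in $\|\cdot\|_1$. By Lemma \ref{lem:comm}, these three matrices differ by $o(1)$ in $\|\cdot\|_1$ from unitaries $A_n,S_n,T_n$ which commute with $E_n$. The last two relations in \eqref{eq:rel} then give, for large $n$,
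\[
\|S_nA_nS_n^*-E_nA_n\|_1+\|T_nA_nT_n^*-A_n^2\|_1<1 .
\]
All the matrices here preserve the $(-1)$-eigenspace of $E_n$, and restricting to it does not increase the trace norm. By Proposition \ref{prop:gap}, this eigenspace is zero.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:main} and \ref{cor:solv}]
Let $G$ be the group of upper triangular $4\times4$ matrices over $\Z[\frac12]$ with diagonal $(1,2^k,2^l,1)$, where $k,l\in\Z$. Writing $e_{ij}$ for the matrix units, set
\[
a=1+e_{12},\qquad s=1-\tfrac12e_{24},\qquad t=\operatorname{diag}(1,\tfrac12,1,1),\qquad J=1+\tfrac12e_{14}.
\]
Then $J$ is central of infinite order, and
\[
sas^{-1}=1+e_{12}+\tfrac12e_{14}=Ja,\qquad tat^{-1}=1+2e_{12}=a^2 .
\]
So the relations \eqref{eq:rel} hold in $G/\langle J^2\rangle$, where $J\neq1$. It follows that $J\ne1$ in the finitely presented group with generators $a,s,t,J$ and relations \eqref{eq:rel}. By Theorem \ref{thm:direct}, that group is not $\scG_1$-approximated. This proves Corollary \ref{cor:main}.

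Theorem \ref{thm:direct} applies equally to the solvable group $G/\langle J^2\rangle$. Abels \cite{Abels} proved that $G$ is finitely presented, and hence so is this quotient. This proves Corollary \ref{cor:solv}.
\end{proof}

\begin{remark}
Proposition \ref{prop:gap} has no analogue for $p>1$ (compare the examples in \cite[Section 3]{SV}). Let $d$ be odd, and let $A$ be the diagonal matrix of all $d$-th roots of unity. There are permutation matrices $S,T$ with $SAS^*=-e^{i\pi/d}A$ and $TAT^*=A^2$, and then $\|SAS^*+A\|_p\le\pi d^{1/p-1}$. For $p=1$, the same example shows that the constant $1$ in the proposition cannot be raised above $\pi$.
\end{remark}

\end{document}
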